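\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Bor}{\mathrm{Bor}}

\title{Max $k$-Cuts in Graphs without Short Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether deleting $n^2/g^2$ edges always suffices to make an $n$-vertex graph of odd girth $g$ bipartite. We determine the order of magnitude in this problem for every fixed number $k$ of parts: it is $n^2/g^{2k-2}$. We also show that the minimum degree forcing such a graph to be $k$-colorable has order $n/g^{k-1}$. Both results are cases of a theorem on arbitrary homomorphisms. For every pair of graphs $F\to H$, where $F$ has an edge, there is an integer $d$ such that a graph whose balls of radius $r$ are $F$-colorable becomes $H$-colorable after deleting $O(n^2/r^{2d})$ edges, and this is best possible. For $F=K_2$ the exponent is a topological invariant of $H$. Finally, every triangle-free graph becomes $k$-partite after deleting $(1/4+O(1/k))n^2/k^2$ edges, which improves the bound $n^2/(ek^2)$ for large $k$.
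\end{abstract}

\section{Introduction}

How far from $k$-partite can a graph be if all of its odd cycles are long? Let $D_k(G)$ be the least number of edges whose deletion leaves $G$ $k$-partite. The \emph{odd girth} of $G$ is the length of its shortest odd cycle. Throughout, $g\geq5$ is odd. Erd\H{o}s proposed that for $k=2$ the balanced blow-up of $C_g$ is extremal.

\begin{conjecture}[Erd\H{o}s~\cite{Er76,Er92}]\label{conj}
If $G$ has $n$ vertices and odd girth at least $g$, then $D_2(G)\leq n^2/g^2$.
\end{conjecture}

The best known case is $g=5$, that is, triangle-free graphs. Here Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS} proved the bound $n^2/18$. Balogh, Clemen and Lidick\'y~\cite{BCL} lowered it to $n^2/23.5$ and settled this case for edge densities outside $(0.2486,0.3197)$; see~\cite{Fer} for later computer-assisted work. For general $g$, the odd cycle gives the right order of magnitude both for edge deletion and for minimum degree.

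\begin{theorem}[Koml\'os~\cite{Kom}; Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}]\label{old}
Let $G$ have $n$ vertices and odd girth at least $g$. Then $D_2(G)=O(n^2/g^2)$, and $G$ is bipartite if $\delta(G)>2n/g$.
\end{theorem}

For more parts, Kierstead, Szemer\'edi and Trotter~\cite{KST} proved the conjecture of Erd\H{o}s and Gallai that a graph of odd girth $g$ with $D_k(G)>0$ has $\Omega_k(g^{k-1})$ vertices. Fox, Himwich and Mani~\cite{FHM} showed that for fixed $g$ and large $n$ the maximum of $D_k(G)$ is $\Theta_g(n^2/k^{(g-1)/2})$. For fixed $k\geq 3$ and growing $g$, we know of no earlier bound of smaller order than those in Theorem~\ref{old}. For instance, B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk and Skokan~\cite{BFMPS} obtain $3$-colorability from a minimum degree of order $n/g$. We determine both orders of magnitude for every $k$.

\begin{theorem}\label{girth}
For every $k\geq2$ there is a constant $C$ such that the following holds for all $n$ and $g$. Let $\mathcal G$ be the family of $n$-vertex graphs of odd girth at least $g$. Then
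\begin{itemize}
\item[(a)] every $G\in\mathcal G$ satisfies $D_k(G)\leq Cn^2/g^{2k-2}$,
\item[(b)] every $G\in\mathcal G$ with $\delta(G)\geq Cn/g^{k-1}$ is $k$-colorable,
\item[(c)] if $n\geq Cg^{k-1}$, then some $G\in\mathcal G$ has $D_k(G)\geq n^2/(Cg^{2k-2})$ and $\delta(G)\geq n/(Cg^{k-1})$.
\end{itemize}
\end{theorem}

Thus a graph with $D_k(G)\geq\varepsilon n^2$ has an odd cycle of length $O_k(\varepsilon^{-1/(2k-2)})$, and this is tight.

Theorem~\ref{girth} follows from our main result, in which both the local hypothesis and the global conclusion are arbitrary homomorphism conditions. We write $G\to H$, and call $G$ \emph{$H$-colorable}, if there is a homomorphism from $G$ to $H$. Let $D_H(G)$ be the least number of edges whose deletion leaves $G$ $H$-colorable. Call $G$ \emph{$r$-locally $F$-colorable} if every ball of radius $r$ induces an $F$-colorable subgraph.

\begin{theorem}\label{main}
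Let $F$ and $H$ be finite graphs such that $F$ has an edge and $F\to H$. There are an integer $d=d(F,H)\geq1$ and a constant $C$ such that the following holds for all positive integers $n$ and $r$. Let $\mathcal G$ be the family of $r$-locally $F$-colorable graphs on $n$ vertices. Then
\begin{itemize}
\item[(a)] every $G\in\mathcal G$ satisfies $D_H(G)\leq Cn^2/r^{2d}$,
\item[(b)] every $G\in\mathcal G$ with $\delta(G)+1>Cn/r^{d}$ is $H$-colorable,
\item[(c)] if $n\geq Cr^d$, then some $G\in\mathcal G$ has $D_H(G)\geq n^2/(Cr^{2d})$ and $\delta(G)\geq n/(Cr^d)$.
\end{itemize}
In particular, the smallest $r$-locally $F$-colorable graph that is not $H$-colorable has $\Theta(r^d)$ vertices.
\end{theorem}

So the exponents are always integers, there are no logarithmic factors, and the blow-up of a smallest obstruction is always extremal up to a constant factor. Conjecture~\ref{conj} asks for the exact form of the last statement when $F=H=K_2$.

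To describe the exponent, let $\Bor_j(\varepsilon)$, for $0<\varepsilon<2$, be the \emph{Borsuk graph}. Its vertices are the unit vectors of $\mathbb R^j$, and $x,y$ are adjacent if $\|x+y\|\leq\varepsilon$.

\begin{proposition}\label{values}
The exponent in Theorem~\ref{main} satisfies the following.
\begin{itemize}
\item[(a)] $d(K_2,H)$ is the largest $j$ such that $\Bor_j(\varepsilon)\to H$ for some $\varepsilon$.
\item[(b)] $d(K_2,K_k)=k-1$, and $d(K_2,H)=2$ whenever $\chi(H)=3$.
\item[(c)] $d(K_c,K_k)=\lfloor (k-1)/(c-1)\rfloor$ for $k\geq c\geq2$.
\end{itemize}
\end{proposition}

By a lemma of Simonyi and Tardos~\cite{ST}, part (a) says that $d(K_2,H)-1$ is the $\mathbb Z_2$-coindex of the complex $\mathrm{Hom}(K_2,H)$. Hence this topological invariant is determined by a purely extremal problem. By part (b), deleting $O(n^2/g^4)$ edges from a graph of odd girth $g$ already yields a homomorphism to the pentagon.

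Our methods do not give exact constants, and we do not settle Conjecture~\ref{conj}. For triangle-free graphs and large $k$, we improve the bound $D_k(G)\leq n^2/(ek^2)$ from~\cite{FHM}.

\begin{theorem}\label{triangle}
Every triangle-free graph $G$ on $n$ vertices satisfies
\[
D_k(G)\leq\Big(\frac14+O\Big(\frac1k\Big)\Big)\frac{n^2}{k^2}.
\]
\end{theorem}

To prove Theorem~\ref{main} we choose $d$ partial $F$-colorings in turn, each leaving as little uncovered as possible. Minimality forces the uncovered set to be thin in every ball. This adapts the minimal separators used by Papasoglu~\cite{Pap} and Nabutovsky~\cite{Nab} to bound Urysohn width; related growth estimates for graph colorings appear in~\cite{KST,BB}. To add up the local estimates without a logarithmic loss, we use a variant of Gromov's covering by good balls~\cite{Gro}. The extremal graphs are modeled on Bogdanov's joins~\cite{Bog}.

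Sections~\ref{setup} to~\ref{degree} prove the upper bounds in Theorem~\ref{main}. Section~\ref{lower} gives the constructions, computes the exponents and deduces Theorem~\ref{girth}. Section~\ref{tri} proves Theorem~\ref{triangle}.

\section{Proofs of Theorems~\ref{girth}, \ref{main} and~\ref{triangle}}

\subsection{Setup for partial colorings}\label{setup}

For integers $j,q\geq1$, let $J_j(F,q)$ be the following graph. Its vertices are the tuples $(u_i,h_i)_{i=1}^j$ with $u_i\in V(F)$, $h_i\in\{0,\dots,q\}$ and $\max_i h_i=q$. Two tuples $(u_i,h_i)$ and $(u'_i,h'_i)$ are adjacent if, for every $i$,
\[
|h_i-h_i'|\leq1,\qquad\text{and}\qquad u_iu_i'\in E(F)\ \text{ whenever } h_i,h_i'>0 .
\]
This graph has no loops, and $J_1(F,q)$ is isomorphic to $F$.

\begin{lemma}\label{borsuk}
We have $\Bor_j(1/(q\sqrt j))\to J_j(K_2,q)$. If $q>\sqrt j$, then $J_j(K_2,q)\to\Bor_j(2\sqrt j/q)$.
\end{lemma}

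\begin{proof}
Let $V(K_2)=\{-1,1\}$ and $\varepsilon=1/(q\sqrt j)$. Send a unit vector $x$ to the tuple in which $u_i$ is the sign of $x_i$ (with $u_i=1$ if $x_i=0$) and $h_i=\min\{q,\lfloor |x_i|/\varepsilon\rfloor\}$. Some $|x_i|$ is at least $1/\sqrt j$, so some $h_i$ equals $q$. If $\|x+y\|\leq\varepsilon$, then the $i$th heights of $x$ and $y$ differ by at most one. If both are positive, then $|x_i|,|y_i|\geq\varepsilon$, so $x_i$ and $y_i$ have opposite signs.

Conversely, given a tuple, let $z=(u_ih_i/q)_{i=1}^j$. Then $\|z\|\geq1$. For adjacent tuples, every coordinate of $z+z'$ is at most $1/q$ in absolute value. Hence
\[
\Big\|\frac z{\|z\|}+\frac{z'}{\|z'\|}\Big\|\leq\frac{2\|z+z'\|}{\|z\|}\leq\frac{2\sqrt j}{q}.\qedhere
\]
\end{proof}

We define
\begin{equation}\label{defd}
d=d(F,H)=\max\{j:\ J_j(F,q)\to H\text{ for some }q\}.
\end{equation}
The value $j=1$ qualifies because $F\to H$. By the Borsuk--Ulam theorem, in any $j$-coloring of the unit sphere of $\mathbb R^j$ the closure of some color class contains two antipodal points. Thus $\chi(\Bor_j(\varepsilon))>j$. Since $J_j(F,q)$ contains $J_j(K_2,q)$, Lemma~\ref{borsuk} shows that the maximum exists and that
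\begin{equation}\label{range}
1\leq d\leq\chi(H)-1.
\end{equation}
Fix $q$ with $J_d(F,q)\to H$, and put
\[
p=q+1,\qquad w=2p+4,\qquad K=2wd.
\]
These numbers depend only on $F$ and $H$.

Let $G$ be an $r$-locally $F$-colorable graph on a vertex set $V$ of size $n$. All distances are measured in $G$, and $B(v,t)$ is the set of vertices at distance at most $t$ from $v$. A \emph{partial coloring} is a pair of maps $u\colon V\to V(F)$ and $h\colon V\to\{0,\dots,p\}$ such that every edge $xy$ satisfies
\[
|h(x)-h(y)|\leq1,\qquad\text{and}\qquad u(x)u(y)\in E(F)\ \text{ whenever } h(x),h(y)>0.
\]
Any pair with $h\equiv0$ is an example.

Fix a partition of $V$ into \emph{cells}, such that two vertices of the same cell are at distance at most $4$. For $Z\subseteq V$, let $\mu(Z)$ be the number of cells meeting $Z$. Set $Z_0=V$. For $i=1,\dots,d$ in turn, choose a partial coloring $(u_i,h_i)$ for which the set
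\[
Z_i=\{x\in Z_{i-1}:\ h_i(x)<p\}
\]
has the smallest possible value of $\mu$.

\begin{lemma}\label{hom}
Deleting the edges with both ends in $Z_d$ makes $G$ $H$-colorable.
\end{lemma}

\begin{proof}
Let $\varphi(x)=(u_i(x),\min\{h_i(x),q\})_{i=1}^d$. Consider a remaining edge $xy$, say with $x\notin Z_d$. Then $h_i(x)=q+1$ for some $i$, and so $h_i(y)\geq q$. Thus $\varphi(x)$ and $\varphi(y)$ are vertices of $J_d(F,q)$. They are adjacent by the definition of a partial coloring. Compose $\varphi$ with a homomorphism $J_d(F,q)\to H$, and map isolated vertices arbitrarily.
\end{proof}

The next lemma is the main step. It shows that $Z_d$ is thin in every ball.

\begin{lemma}\label{thin}
Let $v\in V$, and let $t\geq0$ and $a\geq1$ be integers with $t+a\leq r$. Then
\[
\mu\big(Z_d\cap B(v,t)\big)\leq\Big(\frac Ka\Big)^d\mu\big(B(v,t+a)\big).
\]
\end{lemma}

\begin{proof}
Write $m_i(s)=\mu(Z_i\cap B(v,s))$. We first show that
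\begin{equation}\label{pascal}
m_i(s+w)\geq m_i(s)+m_{i+1}(s)\qquad\text{for } 0\leq i<d \text{ and } 0\leq s\leq r-w.
\end{equation}
Let $\psi$ be an $F$-coloring of $G[B(v,r)]$. Let $\rho(x)$ be the possibly infinite distance from $v$ to $x$, and put $b=s+4+p$. Define
\[
(u(x),h(x))=
\begin{cases}
\big(\psi(x),\ \min\{p,\ b-\rho(x)\}\big)&\text{if }\rho(x)<b,\\
\big(u_{i+1}(x),\ \min\{h_{i+1}(x),\ \rho(x)-b\}\big)&\text{if }\rho(x)\geq b.
\end{cases}
\]
Both formulas for $h$ vanish when $\rho=b$, and every edge lies in $\{\rho\leq b\}$ or in $\{\rho\geq b\}$. So $h$ changes by at most one along each edge. If both ends of an edge have positive height, then either the edge lies in $\{\rho<b\}$, or it lies in $\{\rho>b\}$ and $h_{i+1}$ is positive at both ends. In either case $u$ maps it to an edge of $F$. Hence $(u,h)$ is a partial coloring.

Let $Z'=\{x\in Z_i: h(x)<p\}$ and $A=B(v,s+w)\setminus B(v,s+4)$. We have $h=p$ on $B(v,s+4)$, and $h=h_{i+1}$ outside $B(v,s+w)$. Thus $Z'$ avoids $B(v,s+4)$ and is contained in $Z_{i+1}\cup(Z_i\cap A)$. A cell meeting $B(v,s)$ lies inside $B(v,s+4)$, so it meets neither $Z'$ nor $A$. It follows that
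\[
\mu(Z')\leq\mu(Z_{i+1})-m_{i+1}(s)+\mu(Z_i\cap A)
\quad\text{and}\quad
\mu(Z_i\cap A)\leq m_i(s+w)-m_i(s).
\]
The choice of $Z_{i+1}$ gives $\mu(Z')\geq\mu(Z_{i+1})$, which proves \eqref{pascal}.

Next, for $0\leq i\leq d$ and $0\leq\ell\leq a/w$,
\[
m_i(t+\ell w)\geq\binom{\ell}{d-i}m_d(t).
\]
This is clear if $\ell=0$ or $i=d$. The other cases follow by induction on $\ell$, using \eqref{pascal} and Pascal's rule.

If $a\leq K$, the lemma is trivial. Otherwise $\ell=\lfloor a/w\rfloor$ satisfies $\ell\geq a/(2w)>d$. Then $\binom\ell d\geq(\ell/d)^d\geq(a/K)^d$, and the case $i=0$ gives the lemma.
\end{proof}

\subsection{Counting the deleted edges}\label{edges}

We prove Theorem~\ref{main}(a). Let the cells be single vertices, so that $\mu(Z)=|Z|$. By Lemma~\ref{hom}, it suffices to bound the number of edges inside $Z_d$.

Let $R$ be the largest power of $4$ not exceeding $r$. Call a radius $a\in\{1,4,16,\dots,R\}$ \emph{heavy} for $x\in Z_d$ if
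\[
|B(x,a)|>(a/R)^{2d}\,n.
\]
The radius $R$ is never heavy. A vertex with no heavy radius has degree at most $n/R^{2d}$. Therefore such vertices span at most $n^2/(2R^{2d})$ edges.

Let $X$ be the set of the other vertices of $Z_d$. For $x\in X$, let $a_x$ be its largest heavy radius. Then $4a_x\leq R$, and $4a_x$ is not heavy. Lemma~\ref{thin} with $t=3a_x$ and $a=a_x$ gives
\[
|Z_d\cap B(x,3a_x)|\leq\Big(\frac K{a_x}\Big)^d\Big(\frac{4a_x}R\Big)^{2d}n
=\Big(\frac{16K}R\Big)^d\Big(\frac{a_x}R\Big)^dn .
\]
Squaring, and using that $a_x$ is heavy, we obtain
\begin{equation}\label{square}
|Z_d\cap B(x,3a_x)|^2\leq\Big(\frac{16K}R\Big)^{2d}n\,|B(x,a_x)|.
\end{equation}

Go through $X$ in order of non-increasing $a_x$. Select $x$ if $B(x,a_x)$ is disjoint from $B(y,a_y)$ for every previously selected $y$, and let $Y$ be the selected set. Every $x\in X$ is within distance $a_x+a_y\leq2a_y$ of some $y\in Y$. All edges at $x$ then lie inside $B(y,3a_y)$. The balls $B(y,a_y)$ with $y\in Y$ are disjoint. Hence, by \eqref{square}, the number of edges inside $Z_d$ that meet $X$ is at most
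\[
\frac12\sum_{y\in Y}|Z_d\cap B(y,3a_y)|^2\leq\frac12\Big(\frac{16K}R\Big)^{2d}n^2.
\]
Adding the two counts and using $R>r/4$, we conclude that $D_H(G)\leq(64K/r)^{2d}n^2$. \qed

\subsection{High minimum degree}\label{degree}

We prove Theorem~\ref{main}(b). Let $S$ be a maximal set of vertices at pairwise distance at least $3$. Their closed neighborhoods are disjoint, so $|S|\leq n/(\delta(G)+1)$. Assign each vertex to a nearest member of $S$, which is at distance at most $2$ by maximality. This partitions $V$ into $|S|$ cells, each of diameter at most $4$ in $G$. Define $\mu$ and $Z_d$ using these cells.

Suppose that $G$ is not $H$-colorable. By Lemma~\ref{hom} there is a vertex $v\in Z_d$. Lemma~\ref{thin} with $t=0$ and $a=r$ gives
\[
1\leq\Big(\frac Kr\Big)^d|S|\leq\Big(\frac Kr\Big)^d\frac n{\delta(G)+1}.
\]
Thus $\delta(G)+1\leq K^dn/r^d$. \qed

\subsection{Constructions and the value of the exponent}\label{lower}

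\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $J$ be $J_{d+1}(F,r+1)$ with any isolated vertices removed. By \eqref{defd}, $J$ is not $H$-colorable. Its order $N$ satisfies
\[
N\leq(d+1)|V(F)|^{d+1}(r+2)^d=O(r^d).
\]
Each vertex of $J$ has $h_i=r+1$ for some $i$. On the ball of radius $r$ around it, $h_i$ stays positive, so the coordinate $u_i$ is an $F$-coloring of that ball. Hence $J$ is $r$-locally $F$-colorable.

For $n\geq N$, let $G$ be an $n$-vertex blow-up of $J$ whose classes have size at least $m=\lfloor n/N\rfloor\geq n/(2N)$. The projection $G\to J$ maps each ball into a ball of the same radius. So $G$ is $r$-locally $F$-colorable, and clearly $\delta(G)\geq m$. Suppose that deleting an edge set $E'$ makes $G$ $H$-colorable. Choose one uniformly random vertex from each class, independently. These vertices span a copy of $J$, which must contain an edge of $E'$. A given edge lies in the copy with probability at most $1/m^2$. Therefore $|E'|\geq m^2$.
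\end{proof}

The last sentence of Theorem~\ref{main} follows from (b) and (c), as $\delta(G)+1\geq1$.

\begin{proof}[Proof of Proposition~\ref{values}]
Part (a) follows from \eqref{defd} and Lemma~\ref{borsuk}.

In part (b), the upper bounds are given by \eqref{range}. Let $v_1,\dots,v_k$ be the vertices of a regular simplex inscribed in the unit sphere of $\mathbb R^{k-1}$. Color each unit vector $x$ by an index $i$ maximizing $\langle x,v_i\rangle$. This maximum is positive, so by compactness it is at least some $\varepsilon>0$ independent of $x$. Two vectors of the same color satisfy $\|x+y\|\geq2\varepsilon$. Hence $\Bor_{k-1}(\varepsilon)\to K_k$.

If $\chi(H)=3$, then $H$ contains an odd cycle $C_m$. Divide the unit circle into $m$ equal half-open arcs, indexed cyclically by $\mathbb Z_m$. If $x$ lies in arc $i$ and $y$ is at angle less than $\pi/m$ from $-x$, then $y$ lies in one of the arcs $i\pm(m-1)/2$. Since $(m-1)/2$ generates $\mathbb Z_m$, this gives $\Bor_2(\varepsilon)\to C_m$ for small $\varepsilon$.

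For part (c), let $j=\lfloor(k-1)/(c-1)\rfloor$, so that $j(c-1)+1\leq k\leq(j+1)(c-1)$. By~\cite{KST}, an $r$-locally $c$-colorable graph with chromatic number greater than $j(c-1)+1$ has $\Omega_j(r^j)$ vertices. By~\cite{Bog}, there is an $r$-locally $c$-colorable graph with $O_{j,c}(r^j)$ vertices and chromatic number greater than $(j+1)(c-1)$. Comparing with the last sentence of Theorem~\ref{main} gives $d=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{girth}]
Let $r=(g-3)/2$, so that $g/5\leq r\leq g/2$. An odd cycle of length at most $2r+1$ lies in a ball of radius $r$. Conversely, if there is no such cycle, then the parity of the distance from $v$ properly colors $B(v,r)$. So a graph has odd girth at least $g$ exactly when it is $r$-locally $K_2$-colorable. Now apply Theorem~\ref{main} with $d(K_2,K_k)=k-1$.
\end{proof}

\subsection{Triangle-free graphs}\label{tri}

As in~\cite{EFPS,FHM}, our partition comes from random neighborhoods. The new ingredient is to weight them by a Dirichlet distribution. For $\alpha,\beta>0$, put
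\[
Q(\alpha,\beta)=\frac{\Gamma(1+\alpha+\beta)}{\Gamma(1+\alpha)\Gamma(1+\beta)}
=\prod_{j\geq1}\Big(1+\frac{\alpha\beta}{j(j+\alpha+\beta)}\Big).
\]

\begin{lemma}\label{gamma}
We have $Q(\alpha,\beta)\geq4\alpha\beta/(\alpha+\beta)$.
\end{lemma}

\begin{proof}
Let $\sigma=\alpha+\beta$ and $z=2\alpha\beta/\sigma$. Since $\sigma\geq2z$,
\[
\frac{\alpha\beta}{j+\sigma}=\frac z2\cdot\frac{\sigma}{j+\sigma}\geq\frac{z^2}{j+2z}.
\]
Thus $Q(\alpha,\beta)\geq f(z)$, where $f(z)=Q(z,z)$. Moreover,
\[
(\log f)''(z)=\sum_{j\geq1}\Big(\frac4{(2j-1+2z)^2}+\frac4{(2j+2z)^2}-\frac2{(j+z)^2}\Big)>0,
\]
so $f$ is convex. Finally, $f(1)=2$ and $(\log f)'(1)=2\Gamma'(3)/\Gamma(3)-2\Gamma'(2)/\Gamma(2)=1$. The tangent at $z=1$ therefore gives $f(z)\geq2z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangle}]
We may assume $k\geq10$. Let $s=n/k$. While the current graph has a vertex of degree at least $2s$, make its neighborhood a class and remove that class. These classes are independent, and there are at most $k/2$ of them. We are left with $m\geq k/2$ unused classes and a graph $G'$ with at most $ms$ vertices and all degrees below $2s$. Neighborhoods and degrees now refer to $G'$.

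Let $P_1,\dots,P_m$ be independent Dirichlet random probability vectors. Each has parameter $1/(ms)$ at every vertex of $G'$ and, if needed, one extra coordinate that brings the sum of the parameters to $1$. Put each vertex $x$ in a class $i$ maximizing $P_i(N(x))$. For non-isolated $x$, ties have probability zero.

Fix an edge $xy$. Write $\alpha=\deg(x)/s$, $\beta=\deg(y)/s$, $a=\alpha/m$ and $b=\beta/m$. Then $\alpha,\beta<2$ and $a+b<1$. Let $X=P_1(N(x))$ and $Y=P_1(N(y))$. The two neighborhoods are disjoint, so $(X,Y,1-X-Y)$ is Dirichlet with parameters $(a,b,1-a-b)$.

In particular $Y=(1-X)W$ with $W$ independent of $X$. Hence $\Pr(Y\leq\eta\mid X)$ is non-decreasing in $X$, and for $\xi,\eta\in[0,1]$,
\[
\Pr(X\leq\xi,\ Y\leq\eta)\leq\Pr(X\leq\xi)\Pr(Y\leq\eta)\leq\xi^a\eta^b.
\]
The second inequality holds because the density of $X$ is proportional to $t^{a-1}(1-t)^{-a}$, so its ratio to the density $at^{a-1}$ is increasing; the same applies to $Y$. By the formula for Dirichlet moments, the probability that $x$ and $y$ share a class is at most
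\[
m\,\mathbb E\big[(X^aY^b)^{m-1}\big]
=\frac{\Gamma(1+\alpha)\Gamma(1+\beta)}{m\,\Gamma(1+a)\Gamma(1+b)\Gamma(1+\alpha+\beta-a-b)}
=\frac{1+O(1/k)}{m\,Q(\alpha,\beta)}.
\]
By Lemma~\ref{gamma}, the expected number of edges inside classes is at most
\[
\big(1+O(1/k)\big)\frac s{4m}\sum_{xy\in E(G')}\Big(\frac1{\deg(x)}+\frac1{\deg(y)}\Big)
\leq\big(1+O(1/k)\big)\frac{s^2}4.\qedhere
\]
\end{proof}

\subsection{Concluding Remarks}

By Theorem~\ref{main}, blowing up a smallest obstruction is optimal up to a constant factor. That factor cannot always be $1$. The smallest triangle-free graph that is not $3$-colorable has $11$ vertices, and it was conjectured in~\cite{BCL10} that triangle-free graphs satisfy $D_3(G)\leq n^2/121$. This fails for the Higman--Sims graph, which Brandt~\cite{Bra} used for a related problem. It is triangle-free and $22$-regular on $100$ vertices, with least eigenvalue $-8$. In its balanced blow-up $G$ on $n$ vertices, every vertex set $S$ therefore satisfies $2e(S)\geq0.3|S|^2-0.08n|S|$. Summing over three classes gives $D_3(G)\geq n^2/100$.

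It remains to find the asymptotic constants in Theorem~\ref{girth}(a) and (b), already for $k=3$. We also do not know whether the constant $1/4$ in Theorem~\ref{triangle} is optimal. For partitions into classes of equal size, $n^2/(4k^2)$ is the asymptotically sharp bound when $k\in\{2,3\}$~\cite{BCL10}. It would be interesting to decide whether this holds for every $k$.

\end{document}
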